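\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Gco}{\mathcal G_n^{\mathrm{co}}}
\newcommand{\Gfi}{\mathcal G_n^{\mathrm{fi}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\mult}{\mathfrak m}
\newcommand{\spt}{\operatorname{spt}}
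\newcommand{\diam}{\operatorname{diam}}
\newcommand{\smin}{s_{\min}}

\title[Convolutions and projections of multiplicative chaos]
{Exact H\"older regularity of convolutions and projections of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the convolution powers of Gaussian multiplicative chaos on
the circle are H\"older functions, which answers a question of Garban and
Vargas. Almost surely, the $k$-fold convolution has a H\"older density if and
only if
\[
\gamma<\sqrt2\,\bigl(1-k^{-1/2}\bigr).
\]
We compute the exact H\"older exponent. It changes form at one half of this
threshold.

We also prove a projection theorem with no exceptional map. Almost surely, the
image of the planar Liouville measure under every smooth submersion to the line
is absolutely continuous if $\gamma<\sqrt2$. After a smooth interior cutoff,
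every such image is H\"older continuous if $\gamma<2-\sqrt2$. Both thresholds
are sharp. The positive statements follow from one multilinear annular theorem,
valid in every dimension and in every $L^p$ with $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Gaussian multiplicative chaos goes back to Mandelbrot's lognormal model of
energy dissipation \cite{Man}. Kahane \cite{Kah} constructed it as the
renormalized exponential $M=e^{\gamma X}dx$ of a log-correlated Gaussian field.
When $X$ is the planar Gaussian free field, $M$ is the area measure of Liouville
quantum gravity \cite{DS}. These measures are singular and multifractal; see
\cite{Ber,Bert,RV}.

A singular measure may turn into a function when it is projected or convolved
with itself. Theorems of Marstrand type \cite{Mat} describe this for almost
every value of a parameter. For a random measure one can hope to treat all
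parameters at once. Peres and Rams \cite{PR} did so for the non-principal
projections of fractal percolation. Shmerkin and Suomala \cite{SS} built a
general theory that covers projections and convolutions of spatially independent
martingales. It requires bounded multiplicative increments, which Gaussian chaos
does not have.

For Gaussian chaos, Falconer and Jin \cite{FJ} proved that all orthogonal
projections of the Liouville measure on a rotund convex domain have H\"older
densities if $\gamma<0.28$. On the circle, Garban and Vargas \cite{GV} proved that
the $k$-fold convolution $M^{*k}$ is an integrable function if
$\gamma^2<2(1-1/k)$. The second of their four open problems asks when these
convolutions are H\"older functions.

The Fourier decay of chaos is now well understood. Lin, Qiu, and Tan
\cite{LQT1,LQT2} identified the Fourier dimension in dimension one with the
correlation dimension $D$, answering another question from \cite{GV}. See
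\cite{CLQ,OV} for higher dimensions and boundary effects, and \cite{CCFG,Wong}
for critical chaos. Mandelbrot cascades were treated in \cite{CLS,CHQW}, and then
under minimal integrability by Cai, Cheng, Fang, Li, Qu, and Xiao \cite{CCFLQX}.

These results give a partial answer to the convolution problem. Summing the
Fourier series absolutely shows that $M^{*k}\in C^s$ for $s<kD/2-1$. This gives
nothing for $k=2$, and the range $\gamma<1/\sqrt3$ for $k=3$. For $k\ge4$ it gives
the range of $\gamma$ that we show to be optimal, but it misses the optimal
exponent when $\gamma<1/\sqrt2$. In the plane, optimal Fourier decay gives
square-integrable projections for $\gamma<1$, and is never fast enough to give
continuous ones. What is missing is cancellation between different frequencies.

We obtain this cancellation in physical space, with three consequences.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
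\item We answer the question of Garban and Vargas for every $k$ and every
subcritical $\gamma$, including the threshold value, and we find the exact
exponent.
\item In the interior of the domain, we replace the bound $0.28$ of Falconer and
Jin by the sharp values $2-\sqrt2$ for H\"older continuity and $\sqrt2$ for
absolute continuity.
\item The regularity statements hold on one event of full probability for all
smooth nondegenerate maps. The map may therefore depend on the field.
\end{enumerate}

\subsection{The circle convolution theorem}

Let $X$ be the centered Gaussian field on $\T=\R/2\pi\Z$ with covariance
$-\log|e^{ix}-e^{iy}|$, and let $M$ be its chaos with parameter
$0<\gamma<\sqrt2$. In the notation $C^s$, the exponent $s$ is always a positive
non-integer.

\begin{theorem}\label{thm:conv}
Let $k\ge2$ and $\gamma_k=\sqrt2(1-k^{-1/2})$. Almost surely the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
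\item If $\gamma<\gamma_k$, then $M^{*k}$ has a density that belongs to $C^s$ for
every $s<H_k$ and for no $s>H_k$, where
\[
H_k=\begin{cases}
\bigl(k(1-\gamma^2)-1\bigr)/2,&0<\gamma\le\gamma_k/2,\\[2pt]
k(1-\gamma/\sqrt2)^2-1,&\gamma_k/2\le\gamma<\gamma_k.
\end{cases}
\]
\item If $\gamma\ge\gamma_k$, then $M^{*k}$ has no H\"older density. If
$\gamma>\gamma_k$, it has no bounded density.
\end{enumerate}
\end{theorem}

For example, $M*M$ is H\"older exactly when $\gamma<\sqrt2-1$. The first branch
of $H_k$ comes from square-root cancellation among many arcs. The second comes
from a single arc of nearly maximal mass.

\subsection{The projection theorem}

Let $U\subset\R^d$ be open, and let $X$ be a centered Gaussian field on $U$ with
\begin{equation}\label{eq:cov}
\E[X(x)X(y)]+\log|x-y|\in C^\infty(U\times U).
\end{equation}
For $0<\gamma<\sqrt{2d}$, let $M$ be its chaos, normalized so that $\E M$ is
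Lebesgue measure. The Dirichlet free field on a bounded planar domain satisfies
\eqref{eq:cov}. The Liouville measure differs from its chaos by a smooth positive
factor, which affects none of our statements.

\begin{definition}[Moment profile]\label{def:profile}
Set
\[
q_c=\frac{\sqrt{2d}}\gamma,\qquad
\zeta(p)=(p-1)\Bigl(d-\frac{p\gamma^2}2\Bigr),\qquad
\alpha=\frac{\zeta(q_c)}{q_c}=\frac{(\sqrt{2d}-\gamma)^2}2 .
\]
Let $\tau(p)=\zeta(p)$ for $1\le p\le q_c$, and $\tau(p)=\alpha p$ for $p\ge q_c$.
Put
\[
D_p=\frac{\tau(p)}{p-1}\quad(1<p<\infty),\qquad
D_1=d-\frac{\gamma^2}2,\qquad D_\infty=\alpha,\qquad D=D_2 .
\]
\end{definition}

The numbers $D_p$ are the $L^p$-dimensions of $M$. They are continuous and
decreasing in $p\in[1,\infty]$. We have $D=d-\gamma^2$ if $\gamma^2\le d/2$, and
$D=2\alpha$ otherwise. Let $\Pi_{d,m}$ be the compact set of linear maps
$\R^d\to\R^m$ with orthonormal rows.

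\begin{theorem}\label{thm:proj}
Let $1\le m<d$, and set
\[
\gamma_*=\sqrt{2d}-\sqrt{2m},\qquad H_*=\min\{\alpha-m,\,(D-m)/2\}.
\]
Almost surely, the following hold for all smooth submersions
$\varphi:U\to\R^m$ and all nonnegative $g\in C_c^\infty(U)$, $g\not\equiv0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\varphi_\#M$ is absolutely continuous if $\gamma^2<2(d-m)$,
and singular if $\gamma^2>2(d-m)$.
\item If $\gamma<\gamma_*$, then $H_*>0$, and $\varphi_\#(gM)$ has a density in
$C^s$ for every $s<H_*$. If $\gamma>\gamma_*$, it has no bounded density.
\item The quantity $\sup_{\pi\in\Pi_{d,m}}\|\pi_\#(gM)\|_{C^s}$ is finite for
$s<H_*$ and infinite for $s>H_*$. In particular, the orthogonal projections of
$gM$ are uniformly H\"older if and only if $\gamma<\gamma_*$.
\end{enumerate}
\end{theorem}

Unlike \cite{FJ}, parts (ii) and (iii) do not address the boundary of $U$. An
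earlier statement that holds simultaneously for an infinite-dimensional family
of maps is the conformal covariance theorem of Sheffield and Wang \cite{SW}.

\subsection{The multilinear annular theorem}

Convolutions and projections are both smooth images of a product $M^{\otimes k}$.
For a map $\varphi(x_1,\dots,x_k)$ from $(\R^d)^k$ to $\R^m$ and a nonempty set
$S\subset\{1,\dots,k\}$, write
\[
\partial_S\varphi=\sum_{i\in S}\partial_{x_i}\varphi .
\]
This $m\times d$ matrix is the derivative under a common translation of the
variables in $S$. Write $\smin$ for the $m$-th singular value.

\begin{definition}\label{def:adm}
Let $k\ge1$ and $1\le m\le d$. A family of pairs $(\varphi,g)$, with
$\varphi\in C^\infty(\R^{dk};\R^m)$ and real $g\in C_c^\infty(U^k)$, is
\emph{admissible} if the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functions $g$ are supported in a common compact subset of $U^k$.
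\item Each derivative of $\varphi$ and $g$, of any order $\ge0$, is bounded on
compact sets uniformly over the family.
\item There is $c>0$ such that $\smin(\partial_S\varphi(x))\ge c$ whenever
$x\in\spt g$, $S\ne\varnothing$, and $\diam\{x_i:i\in S\}\le c$.
\end{enumerate}
\end{definition}

By compactness, a single pair is admissible exactly when $\partial_S\varphi(x)$
is onto for all $x\in\spt g$ and all nonempty sets $S$ of coinciding
coordinates. This holds for submersions when $k=1$, and for
$\varphi=x_1+\dots+x_k$. A map defined only near $\spt g$ can be extended with a
cutoff. Put
\begin{equation}\label{eq:H}
H(p)=\begin{cases}
(1-\frac1p)(kD_p-m),&1<p\le2,\\[2pt]
\min\bigl\{(1-\frac1p)(kD_p-m),\ \frac12(kD-m)\bigr\},&2\le p\le\infty.
\end{cases}
\end{equation}
Then $H(p)>0$ if and only if $kD_p>m$. Let $\psi_n$ be the Littlewood--Paley
kernel of the annulus $|\xi|\asymp2^n$ in $\R^m$.

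\begin{theorem}[Multilinear annular theorem]\label{thm:ann}
Assume \eqref{eq:cov}. Almost surely, for all $k$ and $m$, every admissible
family, every $1<p\le\infty$, and every $s<H(p)$,
\[
\sup_{(\varphi,g)}\ \sup_{n\ge1}\
2^{ns}\bigl\|\psi_n*\varphi_\#(gM^{\otimes k})\bigr\|_{L^p(\R^m)}<\infty .
\]
In particular, if $kD_p>m$, all these measures have densities in $L^p$.
\end{theorem}

The last condition is sharp up to its endpoint; see
Proposition~\ref{prop:necessary}.

The strategy comes from \cite{CCFLQX}. There, the random weights are capped at
predictable thresholds dictated by the largest local masses. The cost of the cap
does not depend on the frequency, so only capped quantities enter the union
bound over a dense frequency grid. We use this principle together with the
mesoscopic conditioning of the same paper. Smooth finite-range layers combined
with integration by parts appear in \cite{CLQ}.

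Three changes are needed. First, our caps commute with translations of the fine
field. The conditional means of capped pieces are then negligible at high
frequency, and no compensator appears. The same is true for products of
neighboring pieces, which is what handles the diagonals of $M^{\otimes k}$.
Second, the square function lives on a fiber of $\varphi$ and depends on the
parameters. We control it by recording the heaviest ancestor of each piece. Third,
the frequency grid is replaced by a grid of Taylor polynomials, which accounts
for all smooth maps.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} introduces a reference field and recalls the known
inputs. Section~\ref{sec:cap} constructs the capped pieces, and
Section~\ref{sec:fiber} counts those lying on a fiber. Section~\ref{sec:ann}
proves Theorem~\ref{thm:ann}. Section~\ref{sec:obs} gives the obstructions to
further regularity. Section~\ref{sec:final} deduces Theorems~\ref{thm:conv}
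and~\ref{thm:proj}.

\section{Preliminaries and notation}\label{sec:prelim}

This section reduces the problem to one stationary field and states the results
that we quote. We write $Q(x,t)=x+[-t,t]^d$.

\subsection{Annular pieces}

Fix a real radial Schwartz function $\psi$ on $\R^m$ such that $\widehat\psi$ is
supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{n\ge1}\widehat\psi(2^{-n}\xi)=1$ for
$|\xi|\ge2$. Set $\psi_n=2^{nm}\psi(2^n\cdot)$. Let $\nu$ be a finite signed
measure and $s>0$. If $\|\psi_n*\nu\|_p=O(2^{-ns})$, then $\nu$ has a density in
$L^p$. For $p=\infty$ and non-integer $s$, this bound is equivalent to
$\nu\in C^s$, with comparable norms up to the total variation of $\nu$.

\subsection{The reference field and its fine copies}

Fix a real smooth radial function $\theta$ on $\R^d$, supported in the ball of
radius $1/4$, with $\int\theta^2=1$. Put $\Theta=\theta*\theta$. Given a white
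noise $\mathcal W$ on $\R^d\times(1,\infty)$, define
\begin{equation}\label{eq:layers}
Z_j(x)=\int_{2^{j-1}}^{2^j}\int t^{(d-1)/2}\,\theta(t(x-y))\,\mathcal W(dy,dt),
\qquad j\ge1 .
\end{equation}
These fields are independent, smooth, and stationary, with variance $\log2$. The
covariance of $Z_j$ vanishes at distances at least $2^{-j}$, and $Z_{j+1}$ has
the law of $Z_j(2\,\cdot)$. The \emph{reference field} $X_*=\sum_jZ_j$ has
covariance $K_*(x-y)$, where
\[
K_*(x)=\int_1^\infty\Theta(tx)\frac{dt}t
=-\log|x|+\text{const}+\int_0^1\bigl(1-\Theta(tx)\bigr)\frac{dt}t .
\]
Thus it satisfies \eqref{eq:cov}. Let $M_*$ be its chaos. Let $\F_j$ be generated
by the noise with $t\le2^j$, and set
\[
X_j=Z_1+\dots+Z_j,\qquad
W_j(x)=2^{-jd}\exp\Bigl(\gamma X_j(x)-\frac{\gamma^2}2\,j\log2\Bigr).
\]
Then $W_0=1$. For $j\le\ell$, the ratio $W_\ell/W_j$ is independent of $\F_j$, and
\begin{equation}\label{eq:Wmom}
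\E\bigl[(W_\ell(x)/W_j(x))^q\bigr]=2^{-(\ell-j)(d+\zeta(q))}.
\end{equation}

Kahane's construction \cite{Kah,RV} gives $M_*=W_\ell M^{(\ell)}$, where
$M^{(\ell)}$ is $2^{\ell d}$ times the chaos of $\sum_{j>\ell}Z_j$. The measure
$M^{(\ell)}$ is stationary, is independent of $\F_\ell$, and has the law of
$M_*(2^\ell\,\cdot)$. Its restrictions to sets at mutual distances greater than
$2^{-\ell}$ are independent. The $M_*$-mass of a cube has a finite moment of
order $q>0$ exactly when $q<2d/\gamma^2=q_c^2$. In particular, this mass is an
unbounded random variable with a finite moment of order $q_c$.

The next lemma is the smooth case of a decomposition of Junnila, Saksman, and
Webb \cite{JSW}.

\begin{lemma}\label{lem:reduce}
Assume \eqref{eq:cov}, and let $U'$ be open and relatively compact in $U$. Then
$M$ and $M_*$ can be coupled so that $M=hM_*$ on $U'$, for a random smooth
function $h>0$.
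\end{lemma}

\begin{proof}
On $U'\times U'$, the covariance of $X$ minus that of $X_*$ agrees with a smooth
symmetric kernel $C$ on a large torus. Expand $C=\sum c_{ab}\,e_a\otimes e_b$ in the
real trigonometric basis. Set $C_-=\sum_a(\sum_b|c_{ab}|)\,e_a\otimes e_a$ and
$C_+=C+C_-$. Both kernels are smooth, and both are positive semidefinite by
diagonal dominance. Let $Z_\pm$ be smooth Gaussian fields with these covariances,
independent of $X$ and $X_*$. Then $X+Z_-$ and $X_*+Z_+$ have the same law on
$U'$, and hence so do their chaos measures \cite{Ber}. These measures are smooth
positive multiples of $M$ and $M_*$.
\end{proof}

\subsection{The multifractal input}

We use two known facts about the reference field.

First, fix $0<a<\sqrt{2d}$ and let $M_{*,a}$ be the chaos of $X_*$ with parameter
$a$. Almost surely, $M_{*,a}$ charges every open set. At $M_{*,a}$-almost every
point, the local dimensions of $M_{*,a}$ and of $M_*$ exist and equal,
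respectively,
\begin{equation}\label{eq:locdim}
d-a^2/2\qquad\text{and}\qquad d+\gamma^2/2-a\gamma .
\end{equation}
See \cite[Section~4]{RV} and \cite{Bert}.

Second, by the main theorem of \cite{Mad},
\begin{equation}\label{eq:max}
\frac{\max_{[0,1]^d}X_j}{j\log2}\longrightarrow\sqrt{2d}
\qquad\text{in probability.}
\end{equation}

\begin{lemma}\label{lem:multi}
Assume \eqref{eq:cov}. Almost surely, $M$ has local dimension $D_1$ at
$M$-almost every point, and the following hold for every ball $B\subset U$ and
every $\varepsilon>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At some point of $B$, the local dimension of $M$ exists and is less than
$\alpha+\varepsilon$.
\item For $1<p<\infty$ and all small $r$, there are disjoint balls $B_i\subset B$
of radius $r$ with $\sum_iM(B_i)^p\ge r^{\tau(p)+\varepsilon}$.
\item For $t>D$, the energy $\iint_{B\times B}|x-y|^{-t}\,dM\,dM$ is infinite.
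\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we may take $M=M_*$. Apply \eqref{eq:locdim} for
$a=\gamma$ and for all rational $a$. The value $a=\gamma$ gives the first
assertion, and $a\uparrow\sqrt{2d}$ gives (i).

By Egorov's theorem, both limits in \eqref{eq:locdim} are uniform on a compact
subset of the interior of $B$ of positive $M_{*,a}$-measure. A maximal packing by
$r$-balls centered in this set has at least $r^{-(d-a^2/2)+o(1)}$ members. Each has
$M$-mass $r^{d+\gamma^2/2-a\gamma+o(1)}$. Taking $a$ close to $\gamma\min\{p,q_c\}$
proves (ii). The energy is at least $(2r)^{-t}\sum_iM(B_i)^2$, which gives (iii).
\end{proof}

\section{Local mass bounds and predictable capping}\label{sec:cap}

In Sections~\ref{sec:cap}--\ref{sec:ann} we take $M=M_*$ and measure spatial
distances in the maximum norm. The present section cuts $M$ into bounded pieces
and estimates their number. No map $\varphi$ is involved yet.

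\subsection{Parameter choices}

Fix $k$, $m$, an exponent $1<p<\infty$, an integer $K\ge3$, and $0<\eta<1/4$.
Choose integers $A>m+d+2+|H(p)|$ and $L\ge A/\eta$. Put
\[
q=\min\{2,q_c\},\qquad b=m/k .
\]
For large $n$, set
\[
N=2^n,\quad \ell=\lfloor(1-\eta)n\rfloor,\quad r=2^{-\ell},\quad
\delta=2^{-\lceil\eta n\rceil},\quad \Lambda=r\Z^d\cap Q(0,K-1).
\]
Thus $N^{-1}\ll r\ll\delta\ll1$.

We write $\mathsf a\lessapprox\mathsf b$ if $\mathsf a\le N^{o(1)}\mathsf b$, where
the $o(1)$ is deterministic and uniform over points, labels, and grid elements. A
quantity is $O(N^{-\infty})$ if it is uniformly $O(N^{-t})$ for every $t$. In an
exponent $C\eta$, the constant $C$ depends only on $d,\gamma,k,m,p$. Other
constants may depend on all fixed parameters.

Define the fine local masses
\[
Y(x)=M^{(\ell)}(Q(x,2r)),\qquad Y_u^*=M^{(\ell)}(Q(u,3r)).
\]
The law of $Y_u^*$ does not depend on $u$ or $n$, and $Y\le Y_u^*$ on $Q(u,r)$.

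\subsection{Good events}

The supremum of $|\partial^aZ_1|$ over a unit cube has Gaussian tails. For each
multi-index $a\ne0$, choose $C_a$ so that this supremum exceeds $C_at$ with
probability at most $e^{-|a|t^2}$ for all $t\ge1$.

\begin{definition}\label{def:good}
Let $\Gco\in\F_\ell$ be the event that, on $Q(0,K)$,
\begin{align}
|\partial^aZ_j|&\le C_an^{2/3}2^{j|a|}&&(a\ne0,\ 1\le j\le\ell),\label{eq:G1}\\
W_j&\le N^\eta2^{-j\alpha}&&(0\le j\le\ell).\label{eq:G2}
\end{align}
Put $T_*=N^\eta r^\alpha$, and let $\Gfi$ be the event that
$W_\ell(u)Y_u^*\le T_*$ for all $u\in\Lambda$.
\end{definition}

\begin{lemma}\label{lem:good}
The event $\Gco\cap\Gfi$ has probability $1-O(N^{-\eta/2})$. On $\Gco$, for each
multi-index $a$, including $a=0$,
\begin{equation}\label{eq:smooth}
\bigl|\partial^aW_\ell(x)\bigr|\lessapprox r^{-|a|}\,W_\ell(u)
\qquad(u\in\Lambda,\ x\in Q(u,r)).
\end{equation}
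\end{lemma}

\begin{proof}
By scaling and a union bound, \eqref{eq:G1} fails with probability
$O(N^de^{-n^{4/3}})$. When it holds, $|\partial^aX_j|\le2C_an^{2/3}2^{j|a|}$ for
$a\ne0$. Hence $W_j$ varies by a factor at most $e^{O(n^{2/3})}=N^{o(1)}$ on cubes
of side $2^{1-j}$, and \eqref{eq:smooth} follows from the chain rule.

Now use \eqref{eq:Wmom}, the identity $\zeta(q_c)=\alpha q_c$, and Markov's
inequality. The probability that $W_j>N^{\eta/2}2^{-j\alpha}$ somewhere on
$2^{-j}\Z^d\cap Q(0,K)$ is $O(N^{-\eta q_c/2})$. Summing over $j$ and using
$q_c>1$ proves \eqref{eq:G2}. The same computation applies to $W_\ell(u)Y_u^*$.
\end{proof}

\subsection{Stationary caps and labels}

Fix a smooth $\chi\ge0$ supported in $Q(0,1)$ with
$\sum_{a\in\Z^d}\chi(\cdot-a)=1$. Put $\chi_u(x)=\chi((x-u)/r)$. For $u\in\Lambda$
and $T>0$, define the \emph{ancestor weight}
\begin{equation}\label{eq:V}
V(u,T)=1+\max_{0\le j\le\ell}
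\Bigl(\frac{W_j(u)}T\Bigr)^q2^{-(\ell-j)(\zeta(q)+b)} .
\end{equation}
It is $\F_\ell$-measurable.

\begin{definition}[Capped pieces]\label{def:pieces}
A \emph{label} is a pair $\kappa=(T,V)$ of powers of two with
$N^{-A}\le T\le T_*$ and $1\le V\le N^{2A+3}$. For $u\in\Lambda$, set
\begin{align*}
\nu_u^\kappa(dx)&=\one_{\{V\le V(u,T)<2V\}}\,
\one_{\{T\le W_\ell(u)Y(x)<2T\}}\,\chi_u(x)\,M(dx),\\
I_u^\kappa&=\one_{\{V\le V(u,T)<2V\}}\,\one_{\{W_\ell(u)Y_u^*\ge T\}} .
\end{align*}
Put $\nu^\kappa=\sum_u\nu_u^\kappa$, $J_\kappa=\sum_uI_u^\kappa$, and
$\overline J_\kappa=J_\kappa+\E[J_\kappa\mid\F_\ell]$.
\end{definition}

There are $O(n^2)$ labels. Given $\F_\ell$, both $\nu_u^\kappa$ and $I_u^\kappa$
depend only on the restriction of $M^{(\ell)}$ to $Q(u,3r)$. Groups of pieces
whose centers are more than $7r$ apart are therefore conditionally independent.

\begin{lemma}\label{lem:cap}
For all $w,T>0$ and $y\in\R^d$,
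\begin{equation}\label{eq:cap}
w\,M^{(\ell)}\bigl(\{x\in Q(y,r):wY(x)<2T\}\bigr)\le2T .
\end{equation}
Consequently, $\nu_u^\kappa(\R^d)\lessapprox TI_u^\kappa$ on $\Gco$. On
$\Gco\cap\Gfi$, the positive measure $M-\sum_\kappa\nu^\kappa$ has mass
$\lessapprox N^{d-A}$ in $Q(0,K-3/2)$.
\end{lemma}

\begin{proof}
If the set in \eqref{eq:cap} contains a point $x$, then $Q(y,r)\subset Q(x,2r)$,
so the left side is at most $wY(x)<2T$. The second claim follows from
\eqref{eq:smooth} and $Y\le Y_u^*$.

On the good events, $W_\ell(u)Y\le T_*$ on $Q(u,r)$, and $V(u,T)\le N^{2A+3}$ for
$T\ge N^{-A}$. So the only part of $\chi_uM$ without a label is the part where
$W_\ell(u)Y<N^{-A}$. Apply \eqref{eq:cap} to this part and sum over $u$.
\end{proof}

\subsection{The weighted counting bound}

Set
\[
\sigma=\begin{cases}\tau(p),&p\le2,\\
\min\{\tau(p),\ pD/2+b(p/2-1)\},&p>2.\end{cases}
\]
Since $kb=m$, definition \eqref{eq:H} reads
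\begin{equation}\label{eq:sigma}
k\sigma-m(p-1)=pH(p).
\end{equation}

\begin{proposition}\label{prop:count}
With probability $1-O(N^{-\eta/2})$, every label $\kappa=(T,V)$ satisfies
\[
T^p\,V^{(p/2-1)_+}\,\overline J_\kappa\le N^{-\sigma+C\eta}.
\]
\end{proposition}

\begin{proof}
Let $p_0=\min\{p,q_c\}$. For every label,
\[
T^pJ_\kappa\le\Xi_*:=T_*^{\,p-p_0}\sum_{u\in\Lambda}(W_\ell(u)Y_u^*)^{p_0}.
\]
By \eqref{eq:Wmom}, $\E\Xi_*=O(N^{\eta p}r^{\tau(p)})$.

Suppose $p>2$, and put $\widetilde W_j=\min\{W_j,N^\eta2^{-j\alpha}\}$. Applying
\eqref{eq:Wmom} with exponent $\min\{t,q_c\}$ gives
\[
\E[\widetilde W_j(u)^t]\le N^{\eta t}2^{-j(d+\tau(t))}\qquad(t\ge1).
\]
If $I_u^\kappa=1$, then $V\le V(u,T)$ and $T^q\le(W_\ell(u)Y_u^*)^q$. On $\Gco$ we
have $W_j(u)=\widetilde W_j(u)$. So \eqref{eq:V} shows that, on this event,
$T^pV^{p/2-1}J_\kappa$ is at most a constant times $\Xi_*+\sum_{j\le\ell}\Xi_j$,
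where
\[
\Xi_j=T_*^{\,p(1-q/2)}\,2^{-(\ell-j)(\zeta(q)+b)(p/2-1)}
\sum_{u\in\Lambda}\widetilde W_j(u)^{qp/2}
\Bigl(\frac{W_\ell(u)}{W_j(u)}Y_u^*\Bigr)^q .
\]
In both cases $q=2$ and $q=q_c<2$, Definition~\ref{def:profile} gives
\[
\alpha p(1-q/2)+\tau(qp/2)=\tau(p),\qquad
\alpha p(1-q/2)+\zeta(q)p/2=pD/2 .
\]
By independence and $\#\Lambda=O(2^{\ell d})$, it follows that
\[
\E\Xi_j\le N^{C\eta}\,2^{-j\tau(p)}\,2^{-(\ell-j)(pD/2+b(p/2-1))}
\le N^{C\eta}r^\sigma .
\]

Thus, for every $p$, there is one variable $\Xi$ with
$\E\Xi\le N^{-\sigma+C\eta}$ that dominates $T^pV^{(p/2-1)_+}J_\kappa$ on $\Gco$,
for all labels. Since $\Gco\in\F_\ell$, the variable $\Xi+\E[\Xi\mid\F_\ell]$
dominates the same expression with $\overline J_\kappa$ on this event. Markov's
inequality and Lemma~\ref{lem:good} finish the proof.
\end{proof}

\section{The polynomial grid and fiber multiplicities}\label{sec:fiber}

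We now introduce a finite family of maps. We show that the ancestor weights
bound the number of tuples of pieces on any of their fibers.

\subsection{The grid}

\begin{definition}\label{def:grid}
Let $\mathcal P_n$ be the set of triples $(v,P,G)$ with the following properties.
The center $v$ lies in $\delta\Z^{dk}$, and $|v|\le K-2+\delta$. The maps
$P:\R^{dk}\to\R^m$ and $G:\R^{dk}\to\R$ are polynomials in $x-v$ of degree less
than $L$, with coefficients in $N^{-A}\Z\cap[-n,n]$. Finally,
\begin{equation}\label{eq:nondeg}
\smin(\partial_SP(v))\ge1/n
\quad\text{whenever }S\ne\varnothing\text{ and }\diam\{v_i:i\in S\}\le1/n .
\end{equation}
\end{definition}

The set $\mathcal P_n$ is deterministic and has $N^{O(1)}$ elements. Within
distance $O(\delta)$ of $v$, all derivatives of $P$ and $G$ are $O(n)$, and
$\partial_SP=\partial_SP(v)+O(n\delta)$.

Fix $(v,P,G)\in\mathcal P_n$ and labels $\kappa_i=(T_i,V_i)$, $1\le i\le k$. For
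$z\in\R^m$, define the discrete fiber and its multiplicity by
\begin{equation}\label{eq:mult}
\mathcal U(z)=\{\bu\in\Lambda^k:|\bu-v|\le2\delta,\ |P(\bu)-z|\le n^2r\},
\qquad
\mult(z)=\sum_{\bu\in\mathcal U(z)}\prod_{i=1}^kI_{u_i}^{\kappa_i}.
\end{equation}

\subsection{Joint occurrence of pieces}

Up to the ancestor weights, the pieces obey the correlation bounds of a fractal
percolation of dimension $b$.

\begin{lemma}\label{lem:joint}
Let $y_1,\dots,y_R\in\Lambda$, with repetitions allowed, and let
$\kappa_i'=(T_i',V_i')$ be labels. Let $\rho_i$ be the distance from $y_i$ to
$\{y_1,\dots,y_{i-1}\}$, truncated to lie in $[r,1]$, with $\rho_1=1$. Then
\[
\E\prod_{i=1}^RI_{y_i}^{\kappa_i'}\le C_R\prod_{i=1}^RV_i'\,(r/\rho_i)^{d-b}.
\]
\end{lemma}

\begin{proof}
If $\rho_i\le7r$, bound the $i$-th indicator by $1\le7^dV_i'(r/\rho_i)^{d-b}$. For
each remaining $i$, choose $0\le j_i\le\ell$ with $2^{-j_i}\le\rho_i<2^{1-j_i}$.
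If the indicator equals one, then $(W_\ell(y_i)Y_{y_i}^*/T_i')^q\ge1$ and
$V(y_i,T_i')<2V_i'$. Therefore
\[
I_{y_i}^{\kappa_i'}\le2V_i'\,2^{(\ell-j_i)(\zeta(q)+b)}
\Bigl(\frac{W_\ell(y_i)}{W_{j_i}(y_i)}Y_{y_i}^*\Bigr)^q .
\]
By \eqref{eq:Wmom}, the right side has mean $O(V_i'2^{-(\ell-j_i)(d-b)})$.

These right sides are independent. Indeed, the $i$-th one is a function of
$Y_{y_i}^*$ and of the values $Z_j(y_i)$, $j_i<j\le\ell$. For $i'<i$ and $j>j_i$
we have $|y_i-y_{i'}|>2^{-j}$, so all the Gaussian variables involved are
uncorrelated. The remaining points are more than $7r$ apart, so their variables
$Y^*$ are independent of each other and of $\F_\ell$.
\end{proof}

\subsection{The multiplicity estimate}

\begin{proposition}\label{prop:mult}
For every fixed integer $R\ge1$, uniformly in $z$,
\[
\E[\mult(z)^R]\lessapprox(V_1\cdots V_k)^R .
\]
\end{proposition}

\begin{proof}
Expand the power as a sum over $R$ tuples. List their $Rk$ points tuple by tuple,
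and apply Lemma~\ref{lem:joint}. We sum over the last tuple first, then over the
preceding one, and so on. It is enough to prove, for every set
$\mathcal Y\subset\Lambda$ of at most $Rk$ points, that
\begin{equation}\label{eq:row}
\sum_{\bu\in\mathcal U(z)}\prod_{i=1}^k(r/\rho_i)^{d-b}\le n^{O(1)}.
\end{equation}
Here $\rho_i$ is the truncated distance from $u_i$ to
$\mathcal Y\cup\{u_1,\dots,u_{i-1}\}$.

We give each index $i$ an anchor and a range $t_i$. If $\rho_i\le\delta$, the
anchor is a nearest member of $\mathcal Y\cup\{u_1,\dots,u_{i-1}\}$, and $t_i$ is
the least power of two with $t_i\ge\rho_i$. Otherwise the anchor is $v_i$ and
$t_i=2\delta$. In both cases $\rho_i\ge t_i/2$, and the displacement $e_i$ of $u_i$
from its anchor lies in $r\Z^d\cap Q(0,t_i)$.

A \emph{pattern} records the ranges and the anchors, where an anchor $u_{i'}$ is
recorded by its index $i'$. There are $O(n^k)$ patterns. Within a pattern, the
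displacements determine $\bu$.

Fix a pattern that occurs, and let $i_*$ maximize $t_i$. Let $S$ consist of $i_*$
and the indices whose chain of anchors passes through $i_*$. Each link of such a
chain has length at most $\delta$. Hence $\diam\{v_i:i\in S\}=O(\delta)$, and
\eqref{eq:nondeg} applies. By the Cauchy--Binet formula, some $m$ columns of
$\partial_SP(v)$ form a matrix whose inverse has norm $n^{O(1)}$.

Fix all $e_i$ with $i\ne i_*$, and fix the other $d-m$ coordinates of $e_{i_*}$.
Varying the remaining $m$ coordinates translates the points $u_i$, $i\in S$,
together. On the convex region $|\bu-v|\le2\delta$, the derivative of $P$ in these
coordinates is within $O(n\delta)$ of the matrix just chosen. So $P$ is
bi-Lipschitz in them with constant $n^{O(1)}$, and at most $n^{O(1)}$ lattice
values satisfy $|P(\bu)-z|\le n^2r$. The pattern therefore contributes at most
\[
n^{O(1)}\Bigl(\frac r{t_{i_*}}\Bigr)^m
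\prod_{i=1}^k\Bigl(\frac{t_i}r\Bigr)^d\Bigl(\frac r{t_i}\Bigr)^{d-b}
\le n^{O(1)}\Bigl(\frac{t_{i_*}}r\Bigr)^{kb-m}=n^{O(1)}
\]
to \eqref{eq:row}.
\end{proof}

\section{The multilinear annular theorem}\label{sec:ann}

This section proves square-root cancellation for the capped pieces and then
assembles Theorem~\ref{thm:ann}.

Let $\Psi_n(z)=\psi_n(z)\chi_0(z/r)$, where $\chi_0$ is smooth, is supported in
$[-1,1]^m$, and equals one near the origin. Since $Nr\ge N^\eta$, the difference
$\Psi_n-\psi_n$ is $O(N^{-\infty})$ in $L^1\cap L^\infty$. Put
$\beta_v(x)=\prod_i\chi((x_i-v_i)/\delta)$. For a grid element and labels as in
Section~\ref{sec:fiber}, define
\begin{equation}\label{eq:F}
F(z)=\int\Psi_n(z-P(x))\,\beta_v(x)G(x)\,
\nu^{\kappa_1}(dx_1)\cdots\nu^{\kappa_k}(dx_k),
\qquad \mathbf T=T_1\cdots T_k .
\end{equation}
Write $F=\sum_{\bu\in\Lambda^k}F_\bu$, where $F_\bu$ is the same integral against
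the pieces $\nu_{u_i}^{\kappa_i}$. By the support conditions and
Lemma~\ref{lem:cap}, on $\Gco$,
\begin{equation}\label{eq:term}
|F_\bu(z)|\lessapprox N^m\,\mathbf T\,\one_{\mathcal U(z)}(\bu)
\prod_{i=1}^kI_{u_i}^{\kappa_i}.
\end{equation}

\subsection{Cancellation of conditional means}

\begin{lemma}\label{lem:cancel}
Let $\bu\in\mathcal U(z)$, and let $S\ne\varnothing$ satisfy
$\diam\{u_i:i\in S\}\le7kr$. On $\Gco$, uniformly in the variables $x_i$ with
$i\notin S$,
\[
\E\Bigl[\int\Psi_n(z-P(x))\beta_v(x)G(x)
\prod_{i\in S}\nu_{u_i}^{\kappa_i}(dx_i)\Bigm|\F_\ell\Bigr]=O(N^{-\infty}).
\]
\end{lemma}

\begin{proof}
Condition on $\F_\ell$, so that the numbers $w_i=W_\ell(u_i)$ are constants. We
may assume that $V_i\le V(u_i,T_i)<2V_i$ for $i\in S$, since otherwise the
integral vanishes. Consider the measures
\[
\mu_i=w_i\one_{\{T_i\le w_iY<2T_i\}}M^{(\ell)}\qquad(i\in S)
\]
on all of $\R^d$. They are jointly stationary. Hence the mean $\lambda$ of
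$\bigotimes_{i\in S}\mu_i$ is invariant under a common translation of its
variables. By \eqref{eq:cap}, $\lambda$ gives mass $O(\prod_{i\in S}T_i)$ to any
product of cubes of side $O(r)$.

The conditional expectation in the statement is $\int f\,d\lambda$, where
\[
f(x)=\Psi_n(z-P(x))\,\beta_v(x)G(x)
\prod_{i\in S}\chi_{u_i}(x_i)\frac{W_\ell(x_i)}{w_i}.
\]
Let $x^t$ be obtained from $x$ by adding $t\in\R^d$ to each $x_i$, $i\in S$. As
$\int\chi=1$, invariance allows us to replace $f$ by
\[
\overline f(x)=r^{-d}\int f(x^t)\,\chi(t/r)\,dt .
\]
This function is supported in a product of cubes of side $O(r)$. It remains to
show that $\overline f=O(N^{-\infty})$.

Replace $\Psi_n$ by $\psi_n$, and write $\psi_n$ as a Fourier integral over
$|\xi|\asymp N$. The integral in $t$ then has phase $\xi\cdot P(x^t)$. We have
$\diam\{v_i:i\in S\}=O(\delta)$, so by \eqref{eq:nondeg} the gradient of the phase
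has size at least $N/n^2$ on the support. Its derivatives of each positive order
are $O(nN)$. By \eqref{eq:smooth}, the derivatives of order $j$ of the amplitude
are $\lessapprox r^{-d-j}$. Each integration by parts therefore gains a factor
$\lessapprox(Nr)^{-1}\le N^{-\eta}$.
\end{proof}

\subsection{The capped moment estimate}

\begin{proposition}\label{prop:moment}
For every fixed $R$, on $\Gco$ and uniformly in $z_1,\dots,z_R$,
\[
\Bigl|\E\Bigl[\prod_{c=1}^RF(z_c)\Bigm|\F_\ell\Bigr]\Bigr|
\lessapprox(N^m\mathbf T)^R\,
\E\Bigl[\prod_{c=1}^R\mult(z_c)^{1/2}\Bigm|\F_\ell\Bigr]+O(N^{-\infty}).
\]
\end{proposition}

\begin{proof}
Expand the product as a sum over $R\times k$ arrays $(u_{c,i})$ whose $c$-th row
lies in $\mathcal U(z_c)$. Join two positions of an array if their entries are
within $7r$, and call the connected components \emph{clusters}. Pieces in
different clusters are conditionally independent.

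Suppose that some cluster is contained in a single row. Take the conditional
expectation in the pieces of that cluster first. Lemma~\ref{lem:cancel} gives
$O(N^{-\infty})$. All other kernels and masses are at most $N^{O(1)}$, and there
are $N^{O(1)}$ arrays. Such arrays thus contribute $O(N^{-\infty})$ in total.

Now fix a partition of the positions in which every block meets at least two
rows. There are $O(1)$ such partitions. Choose one position in each block $B$, and
call its entry $y_B$. If the blocks are the clusters of an array, then all
entries in $B$ are within $7Rkr$ of $y_B$. Let $B(c,i)$ be the block of position
$(c,i)$, and set
\[
f_c(y)=\sum_{\bu\in\mathcal U(z_c)}\ \prod_{i=1}^k
I_{u_i}^{\kappa_i}\,\one_{\{|u_i-y_{B(c,i)}|\le7Rkr\}} .
\]
We regard $f_c$ as a function of those $y_B\in\Lambda$ for which $B$ meets row $c$.
Each value of $f_c$ has $O(1)$ nonzero terms, and each $\bu$ contributes to $O(1)$
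values. Hence $\|f_c\|_{\ell^2}^2=O(\mult(z_c))$.

By \eqref{eq:term}, the arrays with this partition contribute in absolute value
$\lessapprox(N^m\mathbf T)^R\sum_y\prod_cf_c(y)$. Moreover,
\[
\sum_y\prod_cf_c(y)\le\prod_c\|f_c\|_{\ell^2}.
\]
This is a form of Finner's inequality \cite{Fin}. To verify it, sum over one
variable at a time. If the variable occurs in $a\ge2$ factors, use H\"older's
inequality with exponent $a$ and then $\|\cdot\|_{\ell^a}\le\|\cdot\|_{\ell^2}$.
Taking conditional expectations proves the proposition.
\end{proof}

\subsection{The grid estimate}

\begin{proposition}\label{prop:gridest}
With probability $1-O(N^{-\eta/2})$, the functions \eqref{eq:F} satisfy
\[
\|F\|_p\le N^{-H(p)+C\eta}
\]
for all elements of $\mathcal P_n$ and all choices of labels.
\end{proposition}

\begin{proof}
We claim that on $\Gco$, outside an event of probability $O(N^{-\infty})$, all
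these functions satisfy
\begin{align}
|\{F\ne0\}|&\le N^\eta r^m\prod_iJ_{\kappa_i},\label{eq:b0}\\
\|F\|_2^2&\le N^{2m+\eta}r^m\,\mathbf T^2
\prod_i\bigl(1+\E[J_{\kappa_i}\mid\F_\ell]\bigr),\label{eq:b2}\\
\|F\|_\infty&\le N^{m+\eta}\,\mathbf T\prod_iV_i^{1/2}.\label{eq:binf}
\end{align}
There are $N^{O(1)}$ functions, so it suffices to treat one. Note that $F$ is
supported in $\{|z|\le n^2\}$, and that $\mathbf T\ge N^{-Ak}$. The error term of
Proposition~\ref{prop:moment} can therefore be absorbed in what follows.

By \eqref{eq:mult}, $\int\mult(z)\,dz\lessapprox r^m\prod_iJ_{\kappa_i}$. Since
$\mult\ge1$ wherever $F\ne0$, this gives \eqref{eq:b0}.

Given $\F_\ell$, the variable $J_\kappa$ splits into $8^d$ sums of independent
indicators. Thus $\E[J_\kappa^R\mid\F_\ell]\le C_R(1+\E[J_\kappa\mid\F_\ell])^R$
for all integers $R\ge1$. Apply Proposition~\ref{prop:moment} at the points
$z_1,z_1,\dots,z_R,z_R$, integrate, and use H\"older's inequality. On $\Gco$ this
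gives
\[
\E\bigl[\|F\|_2^{2R}\bigm|\F_\ell\bigr]\lessapprox
\Bigl(N^{2m}r^m\,\mathbf T^2
\prod_i\bigl(1+\E[J_{\kappa_i}\mid\F_\ell]\bigr)\Bigr)^R .
\]
Markov's inequality, with $R$ arbitrarily large, proves \eqref{eq:b2}.

For fixed $z$, Propositions~\ref{prop:moment} and~\ref{prop:mult} give
\[
\E\bigl[\one_{\Gco}F(z)^{2R}\bigr]\lessapprox(N^m\mathbf T)^{2R}\prod_iV_i^R .
\]
So the probability that $\Gco$ holds and $|F(z)|$ exceeds half the right side of
\eqref{eq:binf} is $O(N^{-\infty})$. On $\Gco$, the Lipschitz constant of $F$ is at
most $N^{O(1)}$. A union bound over a sufficiently fine grid of $N^{O(1)}$ points
$z$ proves \eqref{eq:binf}.

If some $J_{\kappa_i}$ vanishes, then $F=0$. Otherwise
$1+\E[J_{\kappa_i}\mid\F_\ell]\le\overline J_{\kappa_i}$ for all $i$. We use
\[
\|F\|_p^p\le|\{F\ne0\}|^{1-p/2}\|F\|_2^p\quad(p\le2),\qquad
\|F\|_p^p\le\|F\|_\infty^{p-2}\|F\|_2^2\quad(p\ge2).
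\]
In both cases, since $r\le2N^{-1+\eta}$,
\[
\|F\|_p^p\le N^{m(p-1)+C\eta}\prod_{i=1}^k
T_i^p\,V_i^{(p/2-1)_+}\,\overline J_{\kappa_i}.
\]
Proposition~\ref{prop:count} and \eqref{eq:sigma} now give the result.
\end{proof}

\subsection{Passage from the grid to all smooth maps}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
We first take $M=M_*$. By the Borel--Cantelli lemma, almost surely, the good
events and the conclusion of Proposition~\ref{prop:gridest} hold for all large
$n$. We require this for all $k,m,K$ and all rational $p$ and $\eta$. The rest of
the argument is deterministic.

Take an admissible family, and choose $K$ so that its supports lie in
$Q(0,K-2)^k$. For a member $(\varphi,g)$, write
\[
\psi_n*\varphi_\#(gM^{\otimes k})(z)
=\sum_v\int\psi_n(z-\varphi(x))\,\beta_v(x)g(x)\,dM^{\otimes k}(x).
\]
The sum is over the $O(N^{\eta dk})$ points $v\in\delta\Z^{dk}$ with
$\beta_vg\not\equiv0$. Let $P$ and $G$ be the Taylor polynomials of $\varphi$ and
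$g$ at $v$, of degree less than $L$, with coefficients rounded to $N^{-A}\Z$. Each
$v$ is within $\delta$ of $\spt g$. By Definition~\ref{def:adm}, it follows that
$(v,P,G)\in\mathcal P_n$ for all large $n$, uniformly over the family. Since
$\delta^L\le N^{-A}$, we have $|\varphi-P|+|g-G|=O(N^{-A})$ on $\spt\beta_v$.

In each term, replace $(\varphi,g)$ by $(P,G)$, then $\psi_n$ by $\Psi_n$, and then
each factor $M$ by $\sum_\kappa\nu^\kappa$. We have $\|\psi_n\|_p=O(N^m)$ and
$\|\nabla\psi_n\|_p=O(N^{m+1})$. Together with Lemma~\ref{lem:cap}, this bounds the
total error in $L^p$ by
\[
O\bigl(N^{m+d+2-A}(1+M(Q(0,K)))^k\bigr)=O(N^{-H(p)}).
\]
What remains is a sum of $O(n^{2k}N^{\eta dk})$ functions of the form
\eqref{eq:F}. Its $L^p$ norm is at most $N^{-H(p)+C\eta}$. The finitely many small
$n$ are covered by the total mass. Since $\eta$ is arbitrary, this proves the
theorem for rational $p$.

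Other finite $p$ follow by interpolation and the continuity of $H$. For
$p=\infty$, use Bernstein's inequality
$\|\psi_n*\nu\|_\infty\le CN^{m/p}\|\psi_n*\nu\|_p$ and let $p\to\infty$.

For a general field, exhaust $U$ by relatively compact open sets and apply
Lemma~\ref{lem:reduce}. Multiplying every $g$ by $h(x_1)\cdots h(x_k)$ preserves
admissibility. The theorem for $M_*$ holds for all families at once, so it does
not matter that $h$ depends on $M_*$.
\end{proof}

\section{Obstructions to further regularity}\label{sec:obs}

The first two obstructions below are deterministic consequences of
Lemma~\ref{lem:multi}. The third uses resampling.

\subsection{The mass obstruction}

\begin{proposition}\label{prop:necessary}
Almost surely, the following hold for every smooth $\varphi:U^k\to\R^m$ and every
nonnegative $g\in C_c^\infty(U^k)$, $g\not\equiv0$. If $kD_1<m$, then
$\nu=\varphi_\#(gM^{\otimes k})$ is singular. If $1<p\le\infty$ and $kD_p<m$, then
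$\nu$ has no density in $L^p$.
\end{proposition}

\begin{proof}
The measure $M^{\otimes k}$ has local dimension $kD_1$ almost everywhere, so it is
carried by a set of Hausdorff dimension at most $kD_1$. If $kD_1<m$, the image of
this set is Lebesgue null.

Suppose that $\nu\in L^p$ with $1<p<\infty$. Choose a product of $k$ balls on which
$g$ is bounded below, and apply Lemma~\ref{lem:multi}(ii) in each factor. Every
resulting product of $r$-balls is mapped into a fixed dilate $Q'$ of some cube $Q$
of the $r$-grid in $\R^m$. By superadditivity of $t\mapsto t^p$ and H\"older's
inequality,
\[
c\,r^{k(\tau(p)+\varepsilon)}\le\sum_Q\nu(Q')^p\le Cr^{m(p-1)}.
\]
Hence $kD_p\ge m$. A bounded density would lie in every $L^p$, which gives the
case $p=\infty$.
\end{proof}

\subsection{The obstruction for orthogonal projections}

\begin{proposition}\label{prop:radon}
Let $1\le m<d$. Almost surely, for every nonnegative $g\in C_c^\infty(U)$ with
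$g\not\equiv0$, the bound $\sup_\pi\|\pi_\#(gM)\|_{C^s}<\infty$ implies $s\le H_*$.
\end{proposition}

\begin{proof}
Put $\mu=gM$. We have $\widehat{\pi_\#\mu}(\xi)=\widehat\mu(\pi^{\mathsf T}\xi)$.
With $d\pi$ the invariant probability on $\Pi_{d,m}$, polar coordinates give
\[
\int_{\R^d}f=c\int_{\Pi_{d,m}}\int_{\R^m}
f(\pi^{\mathsf T}\xi)\,|\xi|^{d-m}\,d\xi\,d\pi .
\]
Let $\psi_n^{(d)}$ be a radial Littlewood--Paley kernel on $\R^d$. Fourier
inversion yields
\[
\psi_n^{(d)}*\mu(x)=2^{n(d-m)}\int(\vartheta_n*\pi_\#\mu)(\pi x)\,d\pi ,
\]
where $\vartheta_n=2^{nm}\vartheta(2^n\cdot)$ and $\vartheta$ is a fixed Schwartz
function with spectrum in an annulus. The right side is $O(2^{n(d-m-s)})$. Summing
over $n$ shows that $\mu(B(x,r))=O(r^t)$ for every $t<\min\{d,m+s\}$. Since
$\alpha<d$, Lemma~\ref{lem:multi}(i) forces $s\le\alpha-m$.

The projections have uniformly bounded supports, so the same polar formula gives
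$\int_{|\xi|\asymp2^n}|\widehat\mu|^2=O(2^{n(d-m-2s)})$. Thus $\mu$ has finite
$t$-energy for every $t<\min\{d,m+2s\}$. Since $D<d$, Lemma~\ref{lem:multi}(iii)
forces $s\le(D-m)/2$.
\end{proof}

\subsection{The resampling obstruction on the circle}

An arc of length $r$ and mass $r^\alpha$ adds a peak of height $r^{k\alpha-1}$ to
$M^{*k}$. When $k\alpha\ge1$, this peak does not exceed the background in order of
magnitude, so positivity alone cannot detect it. We isolate it by taking a
$k$-fold difference.

\begin{proposition}\label{prop:resample}
Let $M$ be the chaos on the circle, and let $s>\max\{0,k\alpha-1\}$. Almost surely,
$M^{*k}$ has no density in $C^s$.
\end{proposition}

\begin{proof}
\emph{Step 1: an exact decomposition.}
Define $Z_j$ on $\T$ by \eqref{eq:layers}, using white noise on
$\T\times(1,\infty)$. On arcs of length at most $2$, these fields have the same
law as on the line. Let $\Theta^\flat(t)=\int\Theta(x)\cos(tx)\,dx$. This is a
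nonnegative Schwartz function with integral $\pi$ over $(0,\infty)$. For $n\ne0$,
the covariance of $\sum_jZ_j$ has Fourier coefficient
\[
\frac1{2\pi|n|}\int_0^{|n|}\Theta^\flat(t)\,dt ,
\]
whereas that of $X$ has coefficient $1/(2|n|)$. The latter exceeds the former by a
nonnegative, rapidly decreasing amount. Hence $X$ plus an independent Gaussian
constant has the law of $Z_0+\sum_{j\ge1}Z_j$, with $Z_0$ smooth and independent
of the noise.

A positive constant factor does not affect the claim. We may thus assume that
$M=hW_\ell M^{(\ell)}$ for every $\ell$, where $h>0$ is smooth and determined by
$Z_0$. We include $Z_0$ in every $\F_\ell$. Suppose, for a contradiction, that
$\mathcal E=\{\|M^{*k}\|_{C^s}\le K_1\}$ has positive probability for some $K_1$.
Choose $\varepsilon\in(0,1)$ with $k(\alpha+\varepsilon)<1+s$.

\emph{Step 2: a heavy arc.}
Let $\ell\to\infty$, and put $r=2^{-\ell}$ and
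$\ell'=\lfloor(1-\varepsilon/4)\ell\rfloor$. Let $x_0$ be the leftmost maximizer of
$X_{\ell'}$ on $[0,1]$, and let $\mathcal I=[x_0,x_0+(5k+3)r]$. The field
$X_\ell-X_{\ell'}$ is stationary and independent of $x_0$. Its value at $x_0$ is
therefore $o(\ell)$ in probability, and \eqref{eq:max} gives
\[
W_\ell(x_0)=r^{\alpha+\sqrt2\gamma\varepsilon/4+o(1)}\qquad\text{in probability.}
\]
The expected oscillation of $X_\ell-X_{\ell'}$ on $\mathcal I$ is
$O(\sum_{j\le\ell}r2^j)=O(1)$. As in Lemma~\ref{lem:good}, the oscillation of
$X_{\ell'}$ on $\mathcal I$ is $O(\ell^{2/3}2^{\ell'}r)=o(1)$ with probability
tending to one. Consequently, for a large constant $K_2$, the $\F_\ell$-measurable
event
\[
\mathcal B_\ell=\Bigl\{\inf_{\mathcal I}hW_\ell\ge r^{\alpha+\varepsilon},\quad
\sup_{\mathcal I}hW_\ell\le K_2\inf_{\mathcal I}hW_\ell\Bigr\}
\]
has probability at least $1-\Pbb(\mathcal E)/2$ for all large $\ell$.

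\emph{Step 3: resampling.}
Put $x_i=x_0+5ir$ for $1\le i\le k$, and take an independent copy of the noise. For
$\omega\in\{0,1\}^k$, use the copy on $Q(x_i,3r/2)\times(2^\ell,\infty)$ for those
$i$ with $\omega_i=1$, and the original noise elsewhere. Call the resulting chaos
$M^\omega$. Given $\F_\ell$, it has the same law as $M$. The fine field at a point
uses only the noise within distance $r/4$. Therefore
\[
M^\omega=M+\sum_{i=1}^k\omega_i\Delta_i,
\]
where $\Delta_i$ is a signed measure on $Q(x_i,2r)$ that does not depend on
$\omega$.

Let $\mathcal C_\ell$ be the event that, for every $i$, the original measure
$M^{(\ell)}$ gives mass at most $8$ to $Q(x_i,2r)$, and the copy gives mass at
least $8K_2+1$ to $Q(x_i,r)$. Given $\F_\ell$, these $2k$ conditions are
independent, with probabilities that do not depend on $\ell$. The probabilities are
positive, because the first mass has mean $4$ and the second is unbounded. So
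$\Pbb(\mathcal C_\ell\mid\F_\ell)=c>0$. On $\mathcal B_\ell\cap\mathcal C_\ell$,
\begin{equation}\label{eq:Delta}
\Delta_i(\T)\ge(8K_2+1)\inf_{\mathcal I}hW_\ell-8\sup_{\mathcal I}hW_\ell
\ge r^{\alpha+\varepsilon}\qquad(1\le i\le k).
\end{equation}

\emph{Step 4: the alternating sum.}
There are events $\mathcal E_\ell\in\F_\ell$ with
$\Pbb(\mathcal E\triangle\mathcal E_\ell)\to0$. Let $\mathcal E^\omega$ be the event
$\mathcal E$ for $M^\omega$. Then
$\Pbb(\mathcal E^\omega\triangle\mathcal E_\ell)=\Pbb(\mathcal E\triangle\mathcal E_\ell)$.
It follows that
\[
\Pbb\Bigl(\mathcal B_\ell\cap\mathcal C_\ell\cap\bigcap_\omega\mathcal E^\omega\Bigr)
\ge c\,\Pbb(\mathcal E)/2-o(1),
\]
which is positive for large $\ell$. On this event, the measure
\[
k!\,\Delta_1*\dots*\Delta_k=\sum_\omega(-1)^{k-\sum_i\omega_i}(M^\omega)^{*k}
\]
has a density of $C^s$ norm at most $2^kK_1$. The density vanishes outside an arc
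of length $4kr$, so Taylor's formula bounds it by $O(r^s)$. Integrating and using
\eqref{eq:Delta}, we obtain $r^{k(\alpha+\varepsilon)}=O(r^{1+s})$. This is false
for small $r$.
\end{proof}

\section{The convolution and projection theorems}\label{sec:final}

It remains to match Theorem~\ref{thm:ann} with the obstructions. Since
$2\alpha-D=(\sqrt d-\sqrt2\gamma)_+^2$, we have
\begin{equation}\label{eq:Hinf}
H(\infty)=\begin{cases}
\bigl(k(d-\gamma^2)-m\bigr)/2,&\gamma\le\gamma_0/2,\\
k\alpha-m,&\gamma\ge\gamma_0/2,
\end{cases}
\qquad \gamma_0=\sqrt{2d}-\sqrt{2m/k}.
\end{equation}
Moreover, $H(\infty)>0$ exactly when $\gamma<\gamma_0$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Take a finite smooth partition of unity on $\T$ whose members are supported in
arcs of length less than $\pi/k$. Any $k$ of these arcs miss some point of $\T$.
The complement of that point is an interval on which $X$ satisfies
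\eqref{eq:cov}. Thus $M^{*k}$ is a finite sum of periodizations of measures
$\varphi_\#(gM^{\otimes k})$, with $g\ge0$ and $\varphi=x_1+\dots+x_k$. These pairs
are admissible, because $\partial_S\varphi=\#S$.

Theorem~\ref{thm:ann} and \eqref{eq:Hinf}, with $d=m=1$, give a $C^s$ density when
$\gamma<\gamma_k$ and $s<H_k$. Proposition~\ref{prop:necessary} excludes a bounded
density when $\gamma>\gamma_k$. Proposition~\ref{prop:resample}, applied to
countably many $s$, excludes $C^s$ for all $s>\max\{0,k\alpha-1\}$. In particular,
(ii) holds.

Finally, suppose that $M^{*k}\in C^s$, and let $c_j$ be the Fourier coefficients of
$M$. Then $\sum_{N\le|j|<2N}|c_j|^{2k}=O(N^{-2s})$. By H\"older's inequality,
\[
\sum_{N\le|j|<2N}|c_j|^2=O\bigl(N^{1-(1+2s)/k}\bigr).
\]
So $M$ has finite $t$-energy for all $t<\min\{1,(1+2s)/k\}$. Since $D<1$,
Lemma~\ref{lem:multi}(iii) gives $s\le(kD-1)/2$. As
$H_k=\min\{k\alpha-1,(kD-1)/2\}$, this completes the proof of (i).
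\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Take $k=1$. If $\gamma^2<2(d-m)$, then $D_p>m$ for some $p>1$. By
Theorem~\ref{thm:ann}, every $\varphi_\#(gM)$ is absolutely continuous. A countable
partition of unity gives the same for $\varphi_\#M$. Singularity for
$\gamma^2>2(d-m)$ follows in the same way from Proposition~\ref{prop:necessary}.

Part (ii) is the case $p=\infty$ of these two results, since $H(\infty)=H_*$. The
pairs $(\pi,g)$, $\pi\in\Pi_{d,m}$, form an admissible family. Hence (iii) follows
from Theorem~\ref{thm:ann} and Proposition~\ref{prop:radon}.
\end{proof}

\begin{corollary}[Lengths of all smooth curves]
Let $d=2$. If $\gamma<2-\sqrt2$, then almost surely the limit
\[
\lim_{t\downarrow0}\frac1{2t}\,M\{x:\operatorname{dist}(x,\Gamma)<t\}
\]
exists and is finite for every smooth regular Jordan curve $\Gamma\subset U$. If
$\gamma>2-\sqrt2$, then almost surely it is infinite for some circle.
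\end{corollary}

\begin{proof}
The signed distance to $\Gamma$ is a smooth submersion on a tubular neighborhood.
Apply Theorem~\ref{thm:ann} to this map, with $g=1$ near $\Gamma$. The limit is the
value at zero of a continuous density. If $\gamma>2-\sqrt2$, then $\alpha<1$. By
Lemma~\ref{lem:multi}(i), we can take a circle through a point of local dimension
less than one.
\end{proof}

\begin{example}[Linear combinations]
Let $d=1$, $\gamma<\sqrt2-1$, and $\mu=gM$, where $g\in C_c^\infty(U)$ is nonnegative
and nonzero. By Theorem~\ref{thm:ann}, almost surely the image of $\mu\otimes\mu$
under $(x,y)\mapsto x+ty$ has a H\"older density for every $t\notin\{0,-1\}$.

Both excluded values are true exceptions. At $t=0$ the image is a multiple of the
singular measure $\mu$. At $t=-1$ its Fourier transform is $|\widehat\mu|^2\ge0$, so
a bounded density would force $\mu\in L^2$. Thus Definition~\ref{def:adm} must
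include sets $S$ with more than one element.
\end{example}

\begin{remark}
Theorem~\ref{thm:conv} excludes H\"older continuity at $\gamma=\gamma_k$, but does not
decide whether the density is continuous there. We also make no claim about $L^p$
densities when $kD_p=m$, or about membership in $C^s$ at the exact exponent.
\end{remark}

\section*{Notation Index}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
\textbf{Notation}&\textbf{Meaning}&\textbf{Defined in}\\
\hline
$q_c,\zeta,\tau,\alpha,D_p,D$&Moment profile and dimensions&Definition~\ref{def:profile}\\
$H(p)$&Annular decay exponent&\eqref{eq:H}\\
$Z_j,W_j,M^{(\ell)}$&Layers, coarse weights, fine measure&Section~\ref{sec:prelim}\\
$N,r,\delta$&Frequency, conditioning scale, Taylor scale&Section~\ref{sec:cap}\\
$\Gco,\Gfi$&Good events&Definition~\ref{def:good}\\
$V(u,T)$&Ancestor weight&\eqref{eq:V}\\
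$\nu_u^\kappa,I_u^\kappa,J_\kappa$&Capped pieces, indicators, counts&Definition~\ref{def:pieces}\\
$\mathcal P_n$&Polynomial grid&Definition~\ref{def:grid}\\
$\mathcal U(z),\mult(z)$&Discrete fiber and multiplicity&\eqref{eq:mult}\\
\hline
\end{tabular}
\end{center}

\end{document}
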